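# Sharp bounds for the Artin functions of binomial systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximal growth of the Artin function of a binomial system over $k[[t_1,\dots,t_m]]$, where $k$ is an infinite field of any characteristic. For $m=2$ it is quadratic; the previous upper bound was doubly exponential. For every $m\ge3$ it is $\exp(\Theta(i\log i))$, and this growth is attained by $X_1X_2-X_3X_4$. In particular, Artin functions need not be bounded by any polynomial, or by any function $C^i$.

## 1. Introduction

Let $k$ be an infinite field and $R=k[[t_1,\dots,t_m]]$, with maximal ideal $\mathfrak m$ and order function $\operatorname{ord}$. Let $F$ be a finite system of polynomials in $R[X_1,\dots,X_n]$. For $i\ge1$, its *Artin function* $\beta_F(i)$ is the least $N$ with the following property:

> for every $x\in R^n$ with $F(x)\equiv0 \bmod \mathfrak m^N$, there is $\bar x\in R^n$ with $F(\bar x)=0$ and $\bar x\equiv x \bmod \mathfrak m^i$.

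The strong approximation theorem [Ar, PP] says that $\beta_F(i)$ is always finite. For $m=1$ it is $O(i)$ [Gr]. We assume $m\ge2$ and study *binomial systems*

$$F_l=a_lX^{\alpha_l}-b_lX^{\alpha'_l},\qquad a_l,b_l\in R,\qquad |\alpha_l|,|\alpha_l'|\le d,\quad d\ge1 .$$

We call $a_lX^{\alpha_l}$ and $b_lX^{\alpha'_l}$ the *terms* of $F_l$. Zero coefficients are allowed. The *classical case* is the case where $\operatorname{char}k=0$ and all $a_l,b_l$ lie in $k$.

### Previous results

The best bounds known to me are all due to Rond.

* For $m=2$, in the classical case with $k$ algebraically closed, $\beta_F$ is at most doubly exponential. If the orders of the $x_j$ are fixed, an affine function of $i$ suffices, with coefficients doubly exponential in these orders [R3].
* Again for $m=2$, a doubly exponential bound holds for isolated singularities. An affine bound holds for approximate solutions that stay away from the singular locus [R4].
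* There are quadratic lower bounds for $X^2-ZY^2$ when $m\ge2$ and $\operatorname{char}k\ne2$ [R1], and for $X_1X_2-X_3X_4$ when $m\ge3$ [R2]. The survey [R5] lists these as the only known Artin functions without a linear bound.

I know of no earlier explicit upper bound for general binomial systems when $m\ge3$, and of no earlier superquadratic lower bound for any Artin function.

### New results

**Theorem 1.** *Let $F$ be a binomial system.*

1. *If $m=2$, then $\beta_F(i)\le d^ni^2+O(i)$. In the classical case, $\beta_F(i)\le d^ni^2$ for all $i\ge1$.*
2. *If $m\ge3$, then $\beta_F(i)\le\exp(O(i\log i))$.*

*The implied constants depend on $F$.*

The exponent $2$ in part 1 is optimal by [R1]; see Section 6 for all characteristics. Part 2 is optimal by the next theorem.

**Theorem 2.** *Let $m\ge3$ and $F=X_1X_2-X_3X_4$. For all integers $\ell\ge1$ and $i\ge2\ell+2$,*

$$\beta_F(i)>(i-2\ell)^\ell .$$

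*This is witnessed by an approximate solution whose four entries have order $2\ell$. Consequently $\log\beta_F(i)\ge(\frac12-o(1))\,i\log i$.*

Theorem 1 is deduced from a statement that keeps track of the orders. Put

$$\Psi(S,i)=\begin{cases} i&\text{if } m=2,\\ \big(S^{18}(i+1)\big)^S&\text{if } m\ge3.\end{cases}$$

**Theorem 3.** *For each binomial system $F$ there are positive integers $i_0,\kappa,S_0$, all equal to $1$ in the classical case, with the following property. Let $i\ge i_0$ and $x\in(R\setminus\{0\})^n$. Let $D\ge0$ be an integer bounding the orders of all nonzero terms of $F$ at $x$, and let $S\ge S_0+\sum_j\operatorname{ord}x_j$ be an integer. If*

$$F(x)\equiv0 \bmod \mathfrak m^{\,D\,\Psi(S,i)+\kappa i},$$

*then $F$ has an exact solution congruent to $x$ modulo $\mathfrak m^i$.*

In the setting of [R3], the precision $(D+1)i$ therefore suffices: the slope is linear in the orders instead of doubly exponential. For $m\ge3$ and bounded orders, a polynomial in $i$ of degree $S$ suffices. By Theorem 2, this degree must in general grow linearly with $S$.

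### Methods and credit

As in [R3], we separate units from Weierstrass polynomials. We then group the roots of these polynomials into clusters and collapse each cluster to a point. The main difficulty, for $m\ge3$, is to show that the collapsed factors are close to power series.

The lower bound uses the mechanism of [R2]: a series $f$ that stays irreducible under perturbation, although a product of two elements of small order has very large order modulo $f$. Our $f$ is a projection of a cyclic quotient surface singularity. Subresultants, the toric description of these singularities, and the Euler–Dedekind conductor formula are classical. We prove the forms that we need.

## 2. Valuations and descent

Write $z=t_m$ and $A=k[[t_1,\dots,t_{m-1}]]$, with maximal ideal $\mathfrak n$. Let $K$ be the completion of $\operatorname{Frac}A$ for $\operatorname{ord}$, and let $\Omega$ be an algebraic closure of $K$. Let $v$ be the unique extension of the valuation of $K$ to $\Omega$, and $\mathcal O$ its valuation ring. For $P,Q\in\Omega[z]$, write $P\equiv_MQ$ if every coefficient of $P-Q$ has valuation at least $M$.

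Call a monic $P\in A[z]$ *regular* if $\operatorname{ord}P=\deg P$. All its roots then satisfy $v\ge1$. Given finitely many nonzero elements of $R$, after a linear change of coordinates each is a unit times a regular polynomial. This follows from Weierstrass preparation, since $k$ is infinite.

For $c\in\Omega$ with $v(c)\ge1$ and real $s\ge1$, consider the Gauss valuation

$$v_{c,s}\Big(\sum_l p_l(z-c)^l\Big)=\min_l\,\big(v(p_l)+ls\big)$$

on $\Omega[z]$. The same formula defines a valuation on $R=A[[z]]$, because a power series can be re-expanded at $c$ over the complete field $K(c)$. We use the following standard properties.

* **(G1)** $v_{c,s}(z-\rho)=\min(s,v(c-\rho))$. Hence $v_{c,s}(P)\le s\deg P$ for monic $P$.
* **(G2)** $v_{c,s}\ge\operatorname{ord}$ on $R$, and $v_{c,1}=v_{0,1}=\operatorname{ord}$ on $A[z]$.
* **(G3)** For a nonzero polynomial, the largest index $l$ attaining the minimum is the number of its roots with $v(\rho-c)\ge s$, counted with multiplicity.

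**Lemma 4.** *Let $p,q\in R$ with $q\neq0$, and let $i\ge1$. Suppose that $p\notin(q)+\mathfrak m^{i+\operatorname{ord}q}$. Then there is a real valuation $w$ of $\operatorname{Frac}R$ such that*

$$w\ge\operatorname{ord}\ \text{ on }R,\qquad w(q)\le(i+1)\operatorname{ord}q,\qquad w(p/q)<0 .$$

*Proof.* We may assume that $q$ is a regular polynomial. Weierstrass division gives $p=aq+p_0$ with $a\in R$, $p_0\in A[z]$ and $\deg p_0<\deg q$. By hypothesis $p_0\ne0$ and $\operatorname{ord}(p_0/q)\le i-1$.

Give each $\rho\in\Omega$ the weight $n_\rho$ equal to the order of vanishing of $p_0/q$ at $\rho$, negative at a pole. Let $Z$ be the finite set of $\rho$ with $n_\rho\ne0$ and $v(\rho)\ge1$. All roots of $q$ satisfy $v\ge1$, so $Z$ has negative total weight.

For $s\ge1$, partition $Z$ by the relation $v(\rho-\rho')\ge s$. There is one class for $s=1$, and the partition is refined finitely many times as $s$ grows. At each refinement, a class of negative weight contains a class of negative weight. So there is $c\in Z$ whose class has weight at most $-1$ for every $s\ge1$.

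By (G1),

$$v_{c,s}(p_0/q)=\text{const}+\sum_\rho n_\rho\min(s,v(c-\rho)).$$

This is continuous and piecewise linear in $s$. For $s>1$, its slope is the weight of the class of $c$. Hence $w=v_{c,i+1}$ satisfies $w(p_0/q)\le\operatorname{ord}(p_0/q)-i<0$. Since $w(a)\ge0$, we get $w(p/q)<0$. The other two assertions follow from (G2) and (G1). ∎

Fix $i\ge1$. Say that a monic $H\in\mathcal O[z]$ *descends* if $H\equiv_iG$ for some monic $G\in A[z]$. Equivalently, the reduction of $H$ modulo $\{v\ge i\}$ lies in the subring $(A/\mathfrak n^i)[z]$. This subring is stable under Euclidean division by its monic elements. Therefore:

* **(D)** If $H=H_1H_2$, with all three monic in $\mathcal O[z]$, and two of them descend, then so does the third.

The next lemma says that an approximate greatest common divisor descends when the cofactors are well separated.

**Lemma 5.** *Let $m\ge3$, and let $E,h,M$ be positive integers with $M\ge Eh(i+1)$. Let $U,V\in A[z]$ and $G,U_1,V_1\in\mathcal O[z]$ be monic, with*

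$$\deg U\le E,\qquad U\equiv_MGU_1,\qquad V\equiv_MGV_1,\qquad v(\operatorname{Res}(U_1,V_1))\le h .$$

*Then $G$ and $U_1$ descend.*

*Proof.* By (D) it suffices to treat $G$. Let $g,a,b$ be the degrees of $G,U_1,V_1$. The claim is immediate if one of them is $0$, so assume that all are positive.

*Step 1: an approximation with a denominator of small order.* Consider pairs of polynomials $(B,C)$ with $\deg B<b$ and $\deg C<a$. Let $T(B,C)$ be the quotient in the Euclidean division of $BU+CV$ by $z^g$. It has degree less than $a+b$, so in monomial bases $T$ is a square matrix over $A$.

Put $q=\det T$. Apply the adjugate of $T$ to the polynomial $1$ to obtain a pair $(B,C)$, and put $Q=BU+CV\in A[z]$. Then $Q=qz^g+(\text{terms of lower degree})$.

Make the same construction with $GU_1,GV_1$ in place of $U,V$, obtaining $T_0,q_0,Q_0$. The map $T_0$ is the Sylvester map $(B,C)\mapsto BU_1+CV_1$, followed by multiplication by $G$ and taking the quotient by $z^g$. The latter operation is triangular with diagonal entries $1$. Thus $q_0=\pm\operatorname{Res}(U_1,V_1)$. Also $Q_0$ is a multiple of $G$ with leading term $q_0z^g$, so $Q_0=q_0G$.

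The construction is given by integer polynomials in the coefficients. Hence $q\equiv_Mq_0$ and $Q\equiv_MQ_0$. Since $M>h$, we have $v(q)\le h$. The monic polynomial $G'=Q/q$ then satisfies

$$G'\equiv_{M-v(q)}G .$$

In particular $G'\in\mathcal O[z]$. As $M-h\ge i$, it remains to show that $G'$ descends.

*Step 2: removing the denominator.* Let $W$ be the remainder of $U$ on division by $G'$. It is also the remainder of $U-G'U_1$, so $W\equiv_{M-v(q)}0$. The division takes at most $a+1\le E$ steps, so $q^EW\in A[z]$. It follows that all coefficients of $q^EW$ lie in $\mathfrak n^M$.

Suppose that a coefficient $p$ of $Q$ is not in $(q)+\mathfrak n^{i+v(q)}$. Apply Lemma 4 to the ring $A$, which has at least two variables. We obtain a valuation $w$ with $w\ge\operatorname{ord}$ on $A$, $w(q)\le h(i+1)$ and $w(p/q)<0$. Every coefficient of $W$ has $w$-value at least $M-Eh(i+1)\ge0$.

Thus $U-W$ is a monic polynomial over the valuation ring of $w$. By Gauss's lemma, so is its monic factor $G'$. This contradicts $w(p/q)<0$. Therefore every coefficient of $G'$ differs from an element of $A$ by an element of valuation at least $i$. ∎

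## 3. Simultaneous approximate factorization

**Proposition 6.** *Let $x_1,\dots,x_n\in R\setminus\{0\}$, let $S\ge\max(1,\sum_j\operatorname{ord}x_j)$ be an integer, and let $i\ge1$. There are units $u_j\in R^\times$, a finite set $\mathcal M\subset\mathbb N^n$, and nonzero elements $G_\mu\in\mathfrak m$ for $\mu\in\mathcal M$, with the following properties.*

**(a)** *For all $j$, $\ x_j\equiv u_j\prod_{\mu\in\mathcal M}G_\mu^{\mu_j} \bmod \mathfrak m^i$.*

**(b)** *Suppose that $\theta x^\alpha-x^{\alpha'}\in\mathfrak m^N$, where $\theta\in R^\times$, $\alpha,\alpha'\in\mathbb N^n$, $\operatorname{ord}x^\alpha\le D$ and $N>D\,\Psi(S,i)$. Then*

$$\alpha\cdot\mu=\alpha'\cdot\mu\ \text{ for all }\mu\in\mathcal M,\qquad \theta u^{\alpha-\alpha'}\in1+\mathfrak m^{N-D}.$$

*Proof.* After a linear change of coordinates, write $x_j=u_jP_j$ with $u_j$ a unit and $P_j$ regular. Let $M$ be an integer with $i\le M\le\Psi(S,i)$, to be chosen below. Partition the roots of $P_1\cdots P_n$ into *clusters* by the relation $v(\rho-\rho')\ge M$.

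For each cluster $C$, choose $c_C\in C$. Let $\nu_C\in\mathbb N^n$ be the vector whose $j$-th entry is the number of roots of $P_j$ in $C$, with multiplicity. Write $\nu_C=e_C\mu_C$, where $e_C$ is the gcd of the entries of $\nu_C$. Let $\mathcal M$ be the set of all $\mu_C$, and put

$$H_\mu=\prod_{C:\ \mu_C=\mu}(z-c_C)^{e_C}.$$

Then

$$P_j\equiv_M\prod_C(z-c_C)^{\nu_{C,j}}=\prod_{\mu\in\mathcal M}H_\mu^{\mu_j}.\tag{1}$$

**Proof of (b), for any such $M$.** Put $\varepsilon=\theta u^{\alpha-\alpha'}$. Since $N>D$, the regular polynomials $P^\alpha$ and $P^{\alpha'}$ have the same degree $D_0\le D$. Moreover

$$(\varepsilon-1)P^\alpha+(P^\alpha-P^{\alpha'})\in\mathfrak m^N .$$

If the two summands are nonzero, the initial form of the first has $z$-degree at least $D_0$, and that of the second has $z$-degree less than $D_0$. They cannot cancel, so both summands lie in $\mathfrak m^N$. In particular $\varepsilon\in1+\mathfrak m^{N-D}$.

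For each cluster $C$, (G2) and (G1) give

$$v_{c_C,M}(P^\alpha-P^{\alpha'})\ge N>DM\ge v_{c_C,M}(P^\alpha).$$

By (G3), $P^\alpha$ and $P^{\alpha'}$ have equally many roots in $C$. Thus $\alpha\cdot\nu_C=\alpha'\cdot\nu_C$, which proves (b).

For (a), it suffices to choose $M$ so that every $H_\mu$ descends. Indeed, take monic $G_\mu\in A[z]$ with $G_\mu\equiv_iH_\mu$. Then $G_\mu\in\mathfrak m$, because $v(H_\mu(0))\ge1$, and (1) gives (a).

**The case $m=2$.** Take $M=i$. Here $K=k((t_1))$ and $K\cap\mathcal O=A$. The $K$-automorphisms of $\Omega$ preserve $v$ and the root multiplicities of each $P_j$. So they permute the clusters and preserve the vectors $\nu_C$. They also act transitively on the roots of each irreducible polynomial over $K$, separable or not.

Let $P_{j,\mu}$ be the monic factor of $P_j$ formed by its roots in clusters with $\mu_C=\mu$, with their full multiplicities. By the preceding paragraph it is a product of irreducible factors of $P_j$ over $K$, so it lies in $A[z]$. Since $P_{j,\mu}\equiv_iH_\mu^{\mu_j}$, every $H_\mu^{\mu_j}$ descends. As $\gcd(\mu_1,\dots,\mu_n)=1$, Bézout's identity and (D) show that $H_\mu$ descends.

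**The case $m\ge3$.** There are three steps.

*Step 1: a gap.* Put $\Theta=S^{18}(i+1)$. An ultrametric space with at most $S$ points has at most $S-1$ nonzero distances. Hence one of the $S$ open intervals $(\Theta^s,\Theta^{s+1})$, $0\le s<S$, contains no value $v(\rho-\rho')$ for roots $\rho,\rho'$. For this $s$, put $r=\Theta^s$ and $M=\Theta r$. Then $i\le M\le\Psi(S,i)$, and $v(c_C-c_{C'})\le r$ for $C\ne C'$.

*Step 2: a family of polynomials that descend.* Write $y^+=\max(y,0)$ and $y^-=\max(-y,0)$, componentwise for vectors. For $\gamma\in\mathbb Z^n$, put

$$\Phi_\gamma=\prod_C(z-c_C)^{(\gamma\cdot\nu_C)^+}.$$

We claim that $\Phi_\gamma$ descends when $\|\gamma\|_\infty\le S^5$. Take

$$U=P^{\gamma^+},\quad V=P^{\gamma^-},\quad U_1=\Phi_\gamma,\quad V_1=\Phi_{-\gamma},\quad G=\prod_C(z-c_C)^{\min(\gamma^+\cdot\nu_C,\ \gamma^-\cdot\nu_C)} .$$

By (1), $U\equiv_MGU_1$ and $V\equiv_MGV_1$. All degrees are at most $E=S^6$. The polynomials $U_1$ and $V_1$ involve disjoint sets of clusters, so their resultant has valuation at most $h=E^2r$. Since $Eh(i+1)=M$, Lemma 5 proves the claim.

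*Step 3: isolating $H_\mu$.* Fix $\mu\in\mathcal M$. Note that $|\mu|\le S$ and $|\nu_C|\le S$ for all $C$.

There is $a\in\mathbb Z^n$ with $a\cdot\mu=1$ and $\|a\|_\infty\le S$. To see this, start from any solution of $a\cdot\mu=1$ and fix $j$ with $\mu_j>0$. Reduce each $a_l$, $l\ne j$, into $[0,\mu_j)$, adjusting $a_j$ accordingly. Then $|a_j|=|1-\sum_{l\ne j}a_l\mu_l|/\mu_j\le S$. In particular $|a\cdot\nu_C|\le S^2$ for all $C$.

There are at most $S-1$ clusters with $\mu_C\ne\mu$, and for each of them $\nu_C-(a\cdot\nu_C)\mu\neq0$. A nonzero real polynomial of degree less than $S$ cannot vanish on all of $\{0,\dots,S-1\}^n$. So this grid contains a vector $\xi$ that is orthogonal to none of these vectors. Put

$$b=S^2\big(\xi-(\xi\cdot\mu)a\big).$$

Then $b\cdot\nu_C=S^2\,\xi\cdot\big(\nu_C-(a\cdot\nu_C)\mu\big)$. Hence:

* if $\mu_C=\mu$, then $b\cdot\nu_C=0$ and $a\cdot\nu_C=e_C$;
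* if $\mu_C\ne\mu$, then $|b\cdot\nu_C|\ge S^2\ge|a\cdot\nu_C|$.

Comparing the exponents of each $z-c_C$ gives

$$\Phi_{b+a}\,\Phi_{b-a}=\Phi_b^2\,H_\mu .$$

The vectors $b$ and $b\pm a$ have sup norm at most $S^2(S-1)(1+S^2)+S\le S^5$. By Step 2 and (D), $H_\mu$ descends. ∎

## 4. Proofs of the upper bounds

Let $L=\operatorname{Frac}R$. We first show how to correct the units.

**Lemma 7.** *Given finitely many $\gamma_l\in\mathbb Z^n$ and $\theta_l\in L^\times$, there is an integer $\kappa\ge1$ with the following property. If $i\ge1$, $y\in(L^\times)^n$ and $\theta_ly^{\gamma_l}\in1+\mathfrak m^{\kappa i}$ for all $l$, then there is $w\in(1+\mathfrak m^i)^n$ with $\theta_l\,w^{\gamma_l}y^{\gamma_l}=1$ for all $l$. If $\operatorname{char}k=0$ and all $\theta_l\in k^\times$, one can take $\kappa=1$.*

*Proof.* The sets $1+\mathfrak m^s$ are groups. So the statement is invariant under unimodular multiplicative changes of the equations and of the unknowns. By the Smith normal form, it suffices to treat a single equation $\theta Y^g=1$ with $g\ge0$.

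If $g=0$, choose $\kappa$ so that $\theta\in1+\mathfrak m^\kappa$ forces $\theta=1$. For $\theta\in k^\times$, the value $\kappa=1$ works.

If $g>0$, write $g=qg'$, where $g'$ is invertible in $k$ and $q$ is a power of the characteristic ($q=1$ in characteristic zero).

Suppose first that $\theta$ is a $q$-th power in $L$, and take $\kappa=q$. Then $\theta y^g=\eta^q$ for some $\eta\in L$, and $\eta\in R$ because $R$ is normal. From $(\eta-1)^q\in\mathfrak m^{qi}$ we get $\eta\in1+\mathfrak m^i$. Hensel's lemma gives $w\in1+\mathfrak m^i$ with $w^{g'}=\eta^{-1}$, as required.

Suppose now that $\theta$ is not a $q$-th power. We show that for large $\kappa$ there is no $\zeta\in L^\times$ with $\theta\zeta^q\in1+\mathfrak m^\kappa$, so the hypothesis never holds. Multiplying $\theta$ by a $q$-th power, we may assume that all exponents in its prime factorization lie in $[0,q)$. If $\theta\zeta^q\in1+\mathfrak m^\kappa$, unique factorization forces $\theta,\zeta\in R^\times$, and so $\theta\equiv\zeta^{-q}\bmod\mathfrak m^\kappa$. This is impossible for large $\kappa$, because the set $k^q[[t_1^q,\dots,t_m^q]]$ of $q$-th powers is closed in $R$. ∎

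**Proof of Theorem 3.** Put $N=D\,\Psi(S,i)+\kappa i$. Since $N>D$, the hypothesis cannot hold if some equation has exactly one nonzero term. So we may assume that all $a_l,b_l$ are nonzero.

Let $\kappa$ be given by Lemma 7 for $\theta_l=a_l/b_l$ and $\gamma_l=\alpha_l-\alpha_l'$. Let $\pi_1,\dots,\pi_r$ be the pairwise non-associate primes dividing the coefficients, and put $S_0=1+\sum_s\operatorname{ord}\pi_s$. Choose $i_0$ such that:

1. no $\pi_s$ is congruent modulo $\mathfrak m^{i_0}$ to a product of two elements of $\mathfrak m$;
2. $\pi_s\notin(\pi_{s'})+\mathfrak m^{i_0}$ for $s\ne s'$.

The first condition holds for large $i_0$ by strong approximation, applied to the equation $(\sum_jt_jY_j)(\sum_jt_jZ_j)=\pi_s$, which has no solution. The second holds for large $i_0$ by Krull's intersection theorem. In the classical case $r=0$ and $i_0=\kappa=S_0=1$.

Apply Proposition 6 to $\tilde x=(x_1,\dots,x_n,\pi_1,\dots,\pi_r)$. By condition 1, the product in (a) for $\pi_s$ has exactly one nonunit factor:

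$$\pi_s\equiv u_{n+s}\,G_{\mu(s)} \bmod \mathfrak m^i .$$

By condition 2, the $\mu(s)$ are distinct. Replace each $G_{\mu(s)}$ by $u_{n+s}^{-1}\pi_s$. This preserves (a), and (b) does not involve the $G_\mu$. Put

$$y_j=u_j\prod_\mu G_\mu^{\mu_j}\qquad(1\le j\le n+r).$$

These elements are nonzero. They satisfy $y_j\equiv x_j \bmod \mathfrak m^i$ for $j\le n$, and $y_{n+s}=\pi_s$ exactly.

Factoring the coefficients, write $F_l(x)$ as a unit times $c_l\tilde x^{\tilde\alpha_l}-\tilde x^{\tilde\alpha_l'}$, with $c_l\in R^\times$. By (b), the factors $G_\mu$ cancel in the ratio of the two terms at $y=(y_1,\dots,y_n)$, and

$$\frac{a_l}{b_l}\,y^{\alpha_l-\alpha_l'}=c_l\,u^{\tilde\alpha_l-\tilde\alpha_l'}\in1+\mathfrak m^{N-D}\subset1+\mathfrak m^{\kappa i}.$$

Lemma 7 now gives the exact solution $\bar x_j=w_jy_j$. ∎

This proof also applies when $n=0$.

**Proof of Theorem 1.** We set the unknowns of large order to zero. The threshold must be chosen so that no equation loses just one of its terms.

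Let $e$ bound the orders of the nonzero coefficients, with $e=0$ in the classical case. Define

$$h_0=\max(i-1,e),\qquad h_s=dh_{s-1}+e\quad(1\le s\le n).$$

Then $h_n=d^ni+O(1)$, and $h_n=d^n(i-1)$ in the classical case.

Suppose that $F(x)\equiv0 \bmod \mathfrak m^N$ with $N>h_n$. Number the unknowns so that $\operatorname{ord}x_1\le\dots\le\operatorname{ord}x_n$. Let $s\in\{0,\dots,n\}$ be maximal such that $\operatorname{ord}x_j\le h_{j-1}$ for all $j\le s$. Then $\operatorname{ord}x_j>h_s\ge i-1$ for all $j>s$.

Call a term *live* if it is nonzero and involves only $X_1,\dots,X_s$. At $x$, a live term has order at most $h_s$, and every other term has order greater than $h_s$. Since $N>h_s$, each equation has either two live terms or none.

Put $\bar x_j=0$ for $j>s$. This solves the equations with no live term. The remaining equations form a binomial system in $X_1,\dots,X_s$, and only finitely many systems arise in this way. Let $i_0,\kappa,S_0$ be the maxima of their constants in Theorem 3. For $i\ge i_0$, that theorem gives

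$$\beta_F(i)\le h_n\,\Psi(S_0+nh_n,\,i)+\kappa i .$$

For $m\ge3$ this is $\exp(O(i\log i))$. For $m=2$ it is $(h_n+\kappa)i=d^ni^2+O(i)$. In the classical case with $m=2$, it is $(d^n(i-1)+1)i\le d^ni^2$, valid for all $i\ge1$. ∎

## 5. Proof of Theorem 2

It suffices to treat $m=3$. Indeed, if an approximate solution involves only three variables, a nearby exact solution in more variables yields one in three variables, by setting the others to zero.

In this section write $R=k[[x,y,z]]$, $A=k[[x,y]]$ and $\mathfrak n=(x,y)A$. Put

$$n=2\ell,\qquad \lambda=i-n+1\ge3 .$$

Write $\operatorname{in}(g)$ for the initial form of a nonzero $g\in R$.

### 5.1. A toric surface

Define $e_0,\dots,e_n\in\mathbb Z^2$ by

$$e_0=(1,0),\qquad e_1=(0,1),\qquad e_{j-1}+e_{j+1}=\lambda e_j .$$

Then $\det(e_{j-1},e_j)=1$. For $1\le j\le n$, let $\omega_j$ be the linear form with $\omega_j(e_{j-1})=\omega_j(e_j)=1$. By the recurrence, $\omega_j(e_l)$ increases strictly as $l$ moves away from $\{j-1,j\}$. In particular,

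$$\omega_j(e_l)\ge2\ \text{ for }l\notin\{j-1,j\},\qquad \omega_j(e_{j+1})=\lambda-1\ \text{ for } j<n.\tag{2}$$

So the $e_l$ lie in an open half-plane, in counterclockwise order. The monoid $\Gamma$ of lattice points in the cone they span is therefore the union of the monoids $\mathbb Ne_{j-1}+\mathbb Ne_j$. Define the *degree* on $\Gamma$ as $\min_j\omega_j$. The element $ae_{j-1}+be_j$, with $a,b\in\mathbb N$, has degree $a+b$.

Let $B=k[[\Gamma]]$ be the ring of formal series with exponents in $\Gamma$, and let $w_l$ be the monomial with exponent $e_l$. The ring $B$ is a domain. Each $\omega_j$ defines a valuation on it, by taking the minimum over the monomials of a series.

Let $B_s$ be the ideal of series whose monomials all have degree at least $s$. Then $B$ is complete for this filtration, and $B_sB_{s'}\subset B_{s+s'}$. By (2),

$$w_aw_b\in B_3\quad\text{if }|a-b|\ge2.\tag{3}$$

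### 5.2. Projection to a hypersurface

Choose distinct $c_0,\dots,c_n\in k$. Define a continuous $k$-algebra homomorphism $\phi:R\to B$ by

$$\phi(x)=\sum_{l\text{ even}}w_l,\qquad \phi(y)=\sum_{l\text{ odd}}w_l,\qquad \phi(z)=\sum_lc_lw_l .$$

For $1\le j\le n$, define $\phi_j:k[x,y,z]\to k[w_{j-1},w_j]$ by the same formulas, keeping only the indices $j-1$ and $j$. Its kernel is generated by the linear form

$$L_j=z-c_{j'}x-c_{j''}y,$$

where $j'$ is the even and $j''$ the odd element of $\{j-1,j\}$. The $L_j$ are pairwise non-proportional.

If $g\in R$ has order $s$, then (2) gives

$$\phi(g)=\phi_j(\operatorname{in}g)+(\text{monomials with }\omega_j>s).\tag{4}$$

Thus $\omega_j(\phi(g))\ge s$, with equality if and only if $L_j\nmid\operatorname{in}g$.

**Lemma 8.** *There is $f\in\ker\phi$ such that, with $f_z=\partial f/\partial z$:*

1. $\operatorname{in}f=L_1\cdots L_n$;
2. *$\phi^{-1}(B_s)=(f)+\mathfrak m^s$ for all $s$;*
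3. *$\omega_j(\phi(f_z))=n-1$ for all $j$, and $\phi(f_z)B\subset\phi(R)$.*

*Proof.* View $B$ as an $R$-module through $\phi$, and let $V$ be the $k$-span of $w_0,\dots,w_n$. By (3), the two products $xw_l$ and $yw_l$ are congruent modulo $B_3$, in some order, to

$$w_l^2\quad\text{and}\quad w_{l-1}w_l+w_lw_{l+1},$$

where terms with an index out of range are omitted. By induction on $l$, all monomials of degree $2$ lie in $xV+yV+B_3$.

A monomial of degree $s\ge2$ is a product of monomials of degrees $2$ and $s-2$. Hence $B_s=xB_{s-1}+yB_{s-1}+B_{s+1}$ for $s\ge2$. By completeness, $B_s=\mathfrak n^{s-1}V$ for all $s\ge1$, where $\mathfrak n^0=A$. Since $\phi(x),\phi(y),w_2,\dots,w_n$ is a basis of $V$, we obtain

$$B=A\cdot1+\sum_{l\ge2}Aw_l,\qquad B_1=\mathfrak n\cdot1+\sum_{l\ge2}Aw_l,\qquad B_2=\mathfrak n^2\cdot1+\sum_{l\ge2}\mathfrak n\,w_l .$$

Let $\mathbf b=(b_1,\dots,b_n)^T=(1,w_2,\dots,w_n)^T$. Put $\delta_1=0$ and $\delta_l=1$ for $l\ge2$. The last two equalities provide a matrix $Z\in M_n(A)$ with

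$$z\,\mathbf b=Z\mathbf b,\qquad \operatorname{ord}Z_{jl}\ge1+\delta_j-\delta_l .$$

Put $f=\det(zI-Z)$. Then $\phi(f)=0$. Every product in the expansion of the determinant has order at least $n$, and $f$ is monic of degree $n$ in $z$. So $\operatorname{ord}f=n$. By (4), every $L_j$ divides $\operatorname{in}f$. This proves part 1.

In part 2, the inclusion $\supset$ is clear. Conversely, suppose that $\phi(g)\in B_s$ and $\operatorname{ord}g<s$. By (4), every $L_j$ divides $\operatorname{in}g$. We can therefore raise the order of $g$ by subtracting a multiple of $f$. Repeating this gives $g\in(f)+\mathfrak m^s$.

For part 3, the form $\operatorname{in}(f_z)=\sum_j\prod_{l\ne j}L_l$ is divisible by no $L_j$. So (4) gives $\omega_j(\phi(f_z))=n-1$.

Let $\Delta$ be the adjugate of $zI-Z$. Its trace is $f_z$, so $\phi(\Delta)\ne0$. Hence $\phi(zI-Z)$ has rank $n-1$ over $\operatorname{Frac}B$, and its kernel is spanned by $\mathbf b$. The columns of $\phi(\Delta)$ lie in this kernel, so

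$$\phi(\Delta_{jl})=b_j\,\phi(\Delta_{1l}).$$

The $b_j$ generate $B$ over $A$, so $\phi(\Delta_{1l})B\subset\phi(R)$ for every $l$. Finally, $\phi(f_z)=\sum_lb_l\,\phi(\Delta_{1l})$, which gives $\phi(f_z)B\subset\phi(R)$. ∎

**Lemma 9.** *Every $\bar f\in f+\mathfrak m^i$ is irreducible.*

*Proof.* Since $i>n$, we have $\operatorname{in}\bar f=L_1\cdots L_n$. Suppose that $\bar f=pq$ with $p,q\in\mathfrak m$. Each $L_l$ divides exactly one of $\operatorname{in}p$ and $\operatorname{in}q$. After exchanging $p$ and $q$ if necessary, there is $j<n$ with $L_j\mid\operatorname{in}p$ and $L_{j+1}\mid\operatorname{in}q$.

Let $s=\operatorname{ord}p$. By (4), $\omega_j(\phi(q))=n-s$. Since $\phi(pq)=\phi(\bar f-f)\in B_i$, we get

$$\omega_j(\phi(p))\ge i-n+s=s+\lambda-1.\tag{5}$$

We now compute $\phi_{j+1}(\operatorname{in}p)\in k[w_j,w_{j+1}]$. The coefficient of $w_j$ in $\phi_{j+1}(L_l)$ is $c_j-c_{l^*}$, where $l^*$ is the element of $\{l-1,l\}$ with the parity of $j$. It is nonzero for $l\notin\{j,j+1\}$. On the other hand,

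$$\phi_{j+1}(L_j)=(c_{j+1}-c_{j-1})\,w_{j+1}\ne0 .$$

Up to a scalar, $\operatorname{in}p$ is the product of $L_j$ and $s-1$ forms $L_l$ with $l\notin\{j,j+1\}$. So the monomial $w_j^{s-1}w_{j+1}$ occurs in $\phi_{j+1}(\operatorname{in}p)$. By (4), applied with index $j+1$, it occurs in $\phi(p)$. By (2), its $\omega_j$-value is $s+\lambda-2$. This contradicts (5). ∎

### 5.3. The approximate solution

By Lemma 8(3), there are $a,b\in R$ with

$$\phi(a)=\phi(f_z)\,w_0,\qquad \phi(b)=\phi(f_z)\,w_n .$$

Both images lie in $B_n$, and $\omega_1(\phi(a))=\omega_n(\phi(b))=n$. Lemma 8(2) therefore gives

$$\operatorname{ord}a=\operatorname{ord}b=n,\qquad a,b\notin(f)+\mathfrak m^{n+1}.\tag{6}$$

By the recurrence, $e_{\ell-s}+e_{\ell+s}=\Lambda_se_\ell$ for $0\le s\le\ell$, where

$$\Lambda_0=2,\qquad\Lambda_1=\lambda,\qquad\Lambda_{s+1}=\lambda\Lambda_s-\Lambda_{s-1}.$$

This sequence is increasing, so $\Lambda_\ell\ge\lambda(\lambda-1)^{\ell-1}>(i-2\ell)^\ell$. Put $N=2n-2+\Lambda_\ell$. Since $w_0w_n=w_\ell^{\Lambda_\ell}$,

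$$\phi(ab)=\phi(f_z)^2\,w_\ell^{\Lambda_\ell}\in B_N .$$

By Lemma 8(2), there is $h\in R$ with

$$ab-fh\in\mathfrak m^N .$$

As $N>2n$, we have $\operatorname{ord}h=n$. Thus all four entries of $(a,b,f,h)$ have order $2\ell$.

Suppose that $\bar a\bar b=\bar f\bar h$ with $(\bar a,\bar b,\bar f,\bar h)\equiv(a,b,f,h) \bmod \mathfrak m^i$. By Lemma 9 and unique factorization, $\bar f$ divides $\bar a$ or $\bar b$. Then $a$ or $b$ lies in $(f)+\mathfrak m^i$, contradicting (6). Hence

$$\beta_F(i)>N>(i-2\ell)^\ell .$$

For large $i$, take $\ell=\lfloor\frac12(i-i/\log i)\rfloor$. This gives $\log\beta_F(i)\ge(\frac12-o(1))\,i\log i$. ∎

## 6. Sharpness in two variables

For completeness, we adapt the example of [R1] to every characteristic. Let $R=k[[s,t]]$, choose $e\in\{2,3\}$ invertible in $k$, and let $F=X^e-ZY^e$. Let $i\ge e+2$ and $r=\lfloor(i-1)/e\rfloor$. Let $Q(T)$ be the truncation of $(1+T)^{1/e}$ modulo $T^{r+1}$. Put

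$$x=s^{er+1}Q(t^{i-1}/s^e),\qquad y=s^{er},\qquad z=s^e+t^{i-1}.$$

Then $\operatorname{ord}(x^e-zy^e)\ge(r+1)(i-1-e)\ge i(i-1-e)/e$.

An exact solution congruent to $(x,y,z)$ modulo $\mathfrak m^i$ would have $\bar y\ne0$, so $\bar z=g^e$ for some $g\in R$. After multiplying $g$ by an $e$-th root of unity in $k$, its initial form is $s$. The initial form of $g^e-s^e$ is then divisible by $s$, whereas it must equal $t^{i-1}$. Hence $\beta_F(i)>i(i-1-e)/e$.

Both growth rates in Theorem 1 are therefore attained over every infinite field.
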